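# A short proof of the Keller–Liu theorem on Amiot's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, a dg category with a $d$-cluster-tilting object and a right $d$-Calabi–Yau structure is the cluster category of a deformed dg preprojective algebra, and conversely. We give a short proof of this theorem of Keller and Liu, in the generality obtained by Tomonaga. It uses truncations, the bar construction and basic cyclic homology. It needs no analysis of connecting morphisms, no pseudo-compact modules, no left Calabi–Yau structures and no appeal to Van den Bergh's structure theorem.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero, $d\ge1$, $n=d+1$ and $D=\operatorname{Hom}_k(-,k)$. Definitions are recalled in §2.

**Theorem.** *Let $\mathcal C$ be a small pretriangulated dg category such that $H^0\mathcal C$ is Hom-finite and idempotent complete. The following are equivalent.*

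*(i) $\mathcal C$ is quasi-equivalent to the dg cluster category $\mathcal C_\Pi$ of a $(d+1)$-dimensional deformed dg preprojective algebra $\Pi$.*

*(ii) $H^0\mathcal C$ has a $d$-cluster-tilting object $T$, and $\mathcal C$ has a right $d$-Calabi–Yau structure.*

*Given (ii), the equivalence can be chosen to send $\Pi$ to $T$, and $H^0\Pi\cong\operatorname{End}_{H^0\mathcal C}(T)$.*

Thus a Hom-finite idempotent complete triangulated category is equivalent to some $H^0\mathcal C_\Pi$ if and only if it has a $d$-cluster-tilting object and a dg enhancement with a right $d$-Calabi–Yau structure. This is Keller and Liu's version [KL, Theorem B = Theorem 6.2.1] of Amiot's conjecture [A2, Question 2.20], without their assumption that the enhancement comes from a pseudo-compact Frobenius category.

In [KL, Theorem 6.2.1] the enhancement is fixed in advance. The proof of (i)⇒(ii) there transports a Calabi–Yau structure along the equivalence in (i), so that equivalence is understood to respect the enhancements. We read it in the same way. We do not treat the relative variant [KL, Theorem C].

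### Previous proofs

Keller and Liu construct a pseudo-compact dg algebra, following Palu and Kalck–Yang [KY]. They compute the connecting morphism in the Hochschild homology of a Drinfeld quotient at chain level, and compare it with dualities of Amiot and of Keller–Reiten. They then convert a right Calabi–Yau structure into a left one and apply Van den Bergh's structure theorem [V]. Their converse uses the theorems of Amiot [A1] and Guo [G], with a separate argument for $d=1$.

The best later result known to me is Tomonaga's [T, Theorem D], which proves (ii)⇒(i) as stated above. It uses the theory of $d$-stable dg categories, their fundamental domains, and Hanihara and Liu's formalism for connecting morphisms [HL]. It then passes to pseudo-compact modules and invokes the left–right correspondence [KL, Proposition 4.4.1] and Van den Bergh's theorem.

### What is new

The contribution here is a proof of both implications, uniform in $d$, that uses none of those results.

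Put $\Gamma=\tau_{\le0}\mathcal C(T,T)$. For degree reasons, the Calabi–Yau cocycle of $\mathcal C$ becomes a coboundary $\partial\alpha$ on $\operatorname{per}\Gamma$. Finite-dimensional modules vanish in $\mathcal C$, so $\alpha$ restricts to a cocycle on them. The non-degeneracy of this restriction is part of a Poincaré–Lefschetz duality that makes sense for *all* perfect modules. It can therefore be checked on the free module, where $\alpha$ plays no role (Lemma 3).

On the Koszul dual side, we take the cocycle itself as the last generator $z$ of $\Pi$. A single identity, (2) below, then gives both the preprojective relation and the potential.

Several ideas are borrowed. The presentation of $\mathcal C$ as a quotient in §3 is known [KY, T, H], and we give a direct proof. Lemma 3 is modelled on relative Calabi–Yau structures [BD], and the cohomological gap it uses is also exploited in [T]. Section 5 is a version, without differential forms, of the formal Darboux argument of [KS, V].

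## 2. Definitions and standard tools

Gradings are cohomological, and all differentials are written $\partial$. Modules are right modules unless stated otherwise. We write $\operatorname{per}\Gamma$ for the perfect modules and $\operatorname{pvd}\Gamma$ for the modules of finite-dimensional total cohomology. The same symbols denote their small dg enhancements by cofibrant modules.

An object $T$ of a Hom-finite triangulated category is *$d$-cluster-tilting* if the following three conditions on an object $X$ are equivalent:

- $X\in\operatorname{add}T$;
- $\operatorname{Hom}(T,X[i])=0$ for $0<i<d$;
- $\operatorname{Hom}(X,T[i])=0$ for $0<i<d$.

Functorial finiteness of $\operatorname{add}T$ is automatic.

### 2.1. Calabi–Yau structures

For a small dg category $\mathcal A$, let $C^\lambda(\mathcal A)$ be Connes' complex of Hochschild chains modulo rotation. It computes cyclic homology [L, §2.1]. Elements of $DC^\lambda(\mathcal A)$ are *cyclic cochains*. A cyclic cochain on a full subcategory can be extended by zero to a cochain on $\mathcal A$.

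Let $\widetilde{\mathcal A}\to\mathcal A$ be the bar resolution of the diagonal bimodule. A cochain $\psi$ defines a bimodule map
$$\hat\psi:\widetilde{\mathcal A}(X,Y)\to D\mathcal A(Y,X),\qquad
\hat\psi\big(a[f_r|\cdots|f_1]b\big)(g)=\pm\psi\big(bga[f_r|\cdots|f_1]\big).$$
This is the tensor–Hom adjunction, so $\psi\mapsto\hat\psi$ commutes with differentials and with pull-back along dg functors.

A *right $m$-Calabi–Yau structure* is the class of a cyclic cocycle $\psi$ of degree $-m$ that is *non-degenerate*, meaning that $\hat\psi$ is a quasi-isomorphism. When cohomology is finite-dimensional in each degree, this says that the graded symmetric pairings
$$H^i\mathcal A(X,Y)\times H^{m-i}\mathcal A(Y,X)\to k,\qquad (f,g)\mapsto\psi(gf),$$
are perfect. Since $\hat\psi$ is a bimodule map, it suffices to check this on a thick generator.

We use two general theorems [K, Theorem 2.4]. The second is needed only for (i)⇒(ii).

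**Morita invariance.** Quasi-equivalences, and inclusions of full subcategories containing a thick generator, induce quasi-isomorphisms on $C^\lambda$.

**Localisation.** Let $\mathcal B\subset\mathcal A$ and $\mathcal C$ be pretriangulated, and let $\mathcal Z\subset\mathcal C$ be the full subcategory of contractible objects. Suppose that a dg functor $\mathcal A\to\mathcal C$ induces an equivalence $H^0\mathcal A/H^0\mathcal B\to H^0\mathcal C$. Then
$$C^\lambda(\mathcal A)/C^\lambda(\mathcal B)\to C^\lambda(\mathcal C)/C^\lambda(\mathcal Z)$$
is a quasi-isomorphism.

### 2.2. Deformed dg preprojective algebras

Let $l$ be a finite-dimensional semisimple algebra. It is separable, so its bimodules form a semisimple category. Fix a non-degenerate trace on $l$, with Casimir element $\sigma'\otimes\sigma''$ (summation signs are suppressed).

For a bimodule $M$, put $M_l=M/[l,M]$. The map $m\mapsto m^\dagger=\sigma'm\sigma''$ is a natural bijection from $M_l$ onto the $l$-central elements of $M$. For a path algebra, both spaces are the span of the closed paths.

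Let $U$ be a finite-dimensional graded bimodule, and let $S=\widehat TU=\prod_{r\ge0}U^{\otimes_l r}$ be its graded completed tensor algebra. We call $r$ the *length*. Derivations and automorphisms are continuous and $l$-bilinear.

The rotation $t$ of words, with Koszul signs, acts on $S_l$. The space
$$\operatorname{Tr}S=S_l/\operatorname{im}(1-t)$$
is the quotient of $S$ by the closed span of graded commutators. In particular, automorphisms preserve $\operatorname{im}(1-t)$. In length $r\ge1$, the map $N=1+t+\dots+t^{r-1}$ identifies $\operatorname{Tr}S$ with $\ker(1-t)$.

If $U=DM$, we identify $U^{\otimes_l r}$ with $D(M^{\otimes_l r})$ using $r-1$ copies of the Casimir element:
$$\langle f_r\cdots f_1,\;m_1\cdots m_r\rangle=\pm f_1(m_1\sigma_1')\,f_2(\sigma_1''m_2\sigma_2')\cdots f_r(\sigma_{r-1}''m_r).\tag{1}$$
Applying $\dagger$ inserts an $r$-th copy. This gives a rotation-invariant perfect pairing between $(U^{\otimes_l r})_l$ and $(M^{\otimes_l r})_l$.

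A homogeneous element $\eta=\eta'\eta''\in(U\otimes_lU)_l$ is *antisymmetric* if $t\eta=-\eta$. It is *non-degenerate* if the bilinear form it defines on $DU\cong\operatorname{Hom}_{l^e}(U,l\otimes l)$ is non-degenerate. Equivalently, the contraction
$$\operatorname{Hom}_{l^e}(U,M)\to(M\otimes_lU)_l,\qquad f\mapsto f(\eta')\eta'',$$
is bijective for $M=l\otimes l$, and hence for every graded bimodule $M$.

Suppose that $\eta$ has both properties. Then
$$c(\theta)=\theta(\eta')\eta''$$
defines a bijection from the derivations of $S$ to the elements of $S_l$ without constant term. The Leibniz rule and antisymmetry give
$$\theta(\eta)=(1-t)\,c(\theta).\tag{2}$$

For $w\in\operatorname{Tr}S$ without constant term, the Hamiltonian derivation $\{w,-\}$ is defined by $c(\{w,-\})=Nw$. In dual bases it is given by the cyclic derivatives of $w$. It induces the necklace bracket on $\operatorname{Tr}S$. If $\theta=\{w,-\}$ has degree one, the Jacobi identity reads $\{\{w,w\},-\}=\pm2\theta^2$. So for $w$ of length at least three, $\{w,w\}=0$ if and only if $\theta^2=0$.

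An *$n$-dimensional deformed dg preprojective algebra* [V] is
$$\Pi=\widehat T(U\oplus zl),\qquad \partial z=\eta^\dagger,\qquad \partial u=\{w,u\}\quad(u\in U),$$
where:

- $U$ is concentrated in degrees $[2-n,0]$, and $z$ is an $l$-central indeterminate of degree $1-n$;
- $\eta$ is antisymmetric and non-degenerate, of degree $2-n$;
- $w$ has degree $3-n$, has only terms of length at least three, and satisfies $\{w,w\}=0$.

Its *dg cluster category* $\mathcal C_\Pi$ is the idempotent-completed dg quotient $\operatorname{per}\Pi/\operatorname{pvd}\Pi$. The inclusion $\operatorname{pvd}\Pi\subset\operatorname{per}\Pi$ is reproved in §7.

Using pseudo-compact modules, as in [KL], gives the same category. In either convention, $\operatorname{per}\Pi$ is generated by an object with dg endomorphism algebra $\Pi$, and one divides by its objects of finite-dimensional total cohomology.

### 2.3. The bar construction

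Call a dg algebra $B=l\oplus\bar B$ *positive* if $\bar B=B^{>0}$, $\partial l=0$, and $A=H^*B$ is finite-dimensional. Modules over $B$ will be left modules. The bar construction $\operatorname{Bar}B=\bigoplus_{r\ge0}(\bar B[1])^{\otimes_l r}$ lies in degrees $\ge0$.

The minimal model theorem [LH, Chapter 1] gives an $A_\infty$-structure on $A$ and a dg coalgebra map $\operatorname{Bar}A\to\operatorname{Bar}B$. This map is a quasi-isomorphism on the graded pieces of the length filtration. By (1),
$$R:=D\operatorname{Bar}A=(\widehat TV,\partial),\qquad V=D(\bar A[1]).$$
We call $R$ a *Koszul dual* of $B$. Here $V$ is finite-dimensional and lies in degrees $\le0$, and $\partial V$ has only terms of length at least two. The quadratic part of $\partial$ is dual, up to sign, to the product of $A$.

Conversely, every such $(\widehat TV,\partial)$ is a Koszul dual of a positive algebra: take the cobar construction of its continuous dual. We need three standard facts.

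**(K1)** *$R$ is quasi-isomorphic to $\operatorname{REnd}_B(l)^{op}$, compatibly with the augmentations to $l$.*

This follows by computing with the bar resolution $B\otimes_l\operatorname{Bar}B$ of $l$.

**(K2)** *For $n\ge2$, we have $H^{-n}DC^\lambda(B)\cong H^{1-n}\operatorname{Tr}R$. The linear form $A^n\to k$ defined by a class $\chi$ is $\chi_1^\dagger$, where $\chi_1\in V_l$ is its linear term.*

Indeed, cyclic homology can be computed relative to the separable algebra $l$. After splitting off the summand $HC_*(l)$, which does not contribute in this degree, it is computed by
$$\bigoplus_{r\ge1}\big((\bar B[1])^{\otimes_l r}\big)_l\big/(1-t)$$
shifted by $[-1]$; see [L, §§1.2, 2.2]. The map $N$ identifies the displayed complex with the cocommutator subspace of the reduced bar construction [Q, §1]. That subspace is functorial for coalgebra maps, so filtering by length allows us to replace $B$ by $A$. Now dualise using (1).

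**(K3)** *If a $B$-module $M$ has $H^{<i}M=0$, then it has a quasi-isomorphic submodule $M'$ concentrated in degrees $\ge i$. Moreover, there is a morphism $M'\to(H^iM)[-i]$ inducing the identity on $H^i$, where $\bar B$ acts trivially on the target.*

Choose an $l$-linear decomposition $M^i=\partial M^{i-1}\oplus H\oplus L$ in which the first two summands form the cocycles. Take $M'=H\oplus L\oplus M^{>i}$ and project onto $H$ (cf. [KN]).

In particular, a module with cohomology in a single degree is quasi-isomorphic to its cohomology. By induction, every module of finite-dimensional total cohomology lies in $\operatorname{thick}(l)$.

## 3. Truncation

In §§3–4, $\Gamma\to E$ is a morphism of dg algebras, $\Gamma$ lies in degrees $\le0$, and each $H^iE$ is finite-dimensional. Put $F=-\otimes^L_\Gamma E$. Consider the following conditions.

**(A)** $H^i\Gamma\to H^iE$ is bijective for $i<d$.

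**(B)** $\operatorname{pvd}\Gamma\subset\operatorname{per}\Gamma$, and $F$ vanishes on $\operatorname{pvd}\Gamma$.

For $X\in\operatorname{per}E$, let $GX$ be the $\Gamma$-module $\tau_{\le0}X$. Let $\varepsilon_X:FGX\to X$ be adjoint to the inclusion. Call $X$ *good* if $GX$ is perfect and $\varepsilon_X$ is invertible. Good objects are closed under finite sums and summands.

**Lemma 1.** *Assume (A) and (B). Then every object of $\operatorname{per}E$ is good, and $F$ induces an equivalence $\operatorname{per}\Gamma/\operatorname{pvd}\Gamma\to\operatorname{per}E$.*

*Proof.* For $P\in\operatorname{per}\Gamma$, consider the natural maps
$$P\xleftarrow{\;u\;}\tau_{\le0}P\xrightarrow{\;v\;}GFP.$$
All three modules have cohomology that is bounded above and finite-dimensional in each degree. By (A), the map $P\to FP$ is bijective on $H^i$ for $i\ll0$, first for $P=\Gamma$ and then for every perfect $P$. So the cones of $u$ and $v$ lie in $\operatorname{pvd}\Gamma$.

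By (B), $GFP$ is perfect and $Fu$, $Fv$ are invertible. Since $\varepsilon_{FP}\circ Fv=Fu$, the object $FP$ is good. The natural isomorphisms $vu^{-1}$ and $\varepsilon$ show that $F$ and $G$ induce inverse equivalences between $\operatorname{per}\Gamma/\operatorname{pvd}\Gamma$ and the full subcategory of good objects. That subcategory is therefore thick, and it contains $E$. ∎

**Lemma 2.** *Let $\mathcal C$ be as in the Theorem, with a $d$-cluster-tilting object $T$. Put $E=\mathcal C(T,T)$ and $\Gamma=\tau_{\le0}E$. Then $\mathcal C\simeq\operatorname{per}E$, and (A) and (B) hold.*

*Proof.* Condition (A) is the rigidity of $T$. Given an object $X_0$, form triangles $X_{j+1}\to T_j\to X_j$ in which $T_j\to X_j$ is a right $\operatorname{add}T$-approximation. Induction gives $\operatorname{Hom}(T,X_j[i])=0$ for $0<i\le j<d$. Hence $X_{d-1}\in\operatorname{add}T$. So $T$ is a thick generator, and we may identify $(\mathcal C,T)$ with $(\operatorname{per}E,E)$.

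Represent a triangle in $\operatorname{per}E$ by a short exact sequence $0\to X\to Y\to Z\to0$ of dg modules. Truncation gives an exact sequence
$$0\to GX\to GY\to GZ\to M\to0,\qquad M=\operatorname{coker}(H^0Y\to H^0Z).$$
If $X$ and $Y$ are good, then $GY/GX$ is perfect and the composite $F(GY/GX)\to FGZ\to Z$ is invertible. In that case,
$$Z\text{ is good}\iff M\text{ is perfect and }FM=0.$$

Objects of $\operatorname{add}T$ are good, and $M=0$ for the approximation triangles. Hence every object is good. Reading the equivalence in the other direction, every $M$ of the above form is perfect and killed by $F$.

Every finite-dimensional $H^0E$-module has this form, with $Y,Z\in\operatorname{add}T$: take a projective presentation. These modules generate $\operatorname{pvd}\Gamma$, which proves (B). ∎

## 4. Poincaré–Lefschetz duality

Assume (A) and (B). Put $\mathcal A=\operatorname{per}\Gamma$, $\mathcal B=\operatorname{pvd}\Gamma$ and $\mathcal C=\operatorname{per}E$. The dg functor $F:\mathcal A\to\mathcal C$ sends $\mathcal B$ into the full subcategory $\mathcal Z$ of contractible objects.

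A *Stokes pair* consists of a cyclic cocycle $\varphi$ of degree $-d$ on $\mathcal C$ and a cyclic cochain $\alpha$ of degree $-d-1$ on $\mathcal A$ such that
$$\varphi|_{\mathcal Z}=0,\qquad \partial\alpha=F^*\varphi.$$
One may think of $\alpha$ as integration over a manifold, and of $\varphi$ as integration over its boundary.

For such a pair, $\alpha|_{\mathcal B}$ is a cocycle. Moreover, $\hat\alpha$ is a null-homotopy of the composite of $\mathcal A$-bimodule maps
$$\widetilde{\mathcal A}(X,Y)\xrightarrow{\;F\;}\widetilde{\mathcal C}(FX,FY)\xrightarrow{\;DF\circ\hat\varphi\;}D\mathcal A(Y,X)[-d].$$
Let $Q$ be the cone of the first map. The null-homotopy extends the second map to a morphism of dg bimodules
$$\Theta:Q(X,Y)\to D\mathcal A(Y,X)[-d].$$

**Lemma 3.** *For a Stokes pair $(\varphi,\alpha)$:*

*(a) $\varphi$ is non-degenerate if and only if $\Theta$ is a quasi-isomorphism for all $X,Y\in\mathcal A$;*

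*(b) $\alpha|_{\mathcal B}$ is non-degenerate if and only if $\Theta$ is a quasi-isomorphism for all $X,Y\in\mathcal B$.*

*Proof.* (a) Both conditions can be checked on the free module. By (A), the source and target of $\Theta(\Gamma,\Gamma)$ have no cohomology in degrees $i<d$. In degrees $i\ge d$, the induced map is
$$H^iE=H^iQ(\Gamma,\Gamma)\longrightarrow DH^{d-i}\Gamma=DH^{d-i}E,$$
and it is given by $\hat\varphi$.

So $\Theta$ is a quasi-isomorphism exactly when the pairing $H^iE\times H^{d-i}E\to k$ is perfect for all $i\ge d$. By symmetry, this also covers $i\le0$. For $0<i<d$, both spaces vanish.

(b) For $X,Y\in\mathcal B$, the complex $Q(X,Y)$ contains the quasi-isomorphic subcomplex
$$\operatorname{cone}\big(\widetilde{\mathcal B}(X,Y)\to\widetilde{\mathcal Z}(FX,FY)\big).$$
The complex $\widetilde{\mathcal Z}(FX,FY)$ is acyclic, and $\hat\varphi$ vanishes on it. So the projection of this cone onto $\widetilde{\mathcal B}(X,Y)[1]$ is a quasi-isomorphism, and $\Theta$ restricts to that projection followed by $\pm\widehat{\alpha|_{\mathcal B}}$. ∎

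## 5. The normal form

**Lemma 4.** *Let $B$ be a positive algebra with Koszul dual $R$. If $B$ has a right $n$-Calabi–Yau structure, then $R$ is isomorphic to an $n$-dimensional deformed dg preprojective algebra. Conversely, if $R$ is such an algebra, then $B$ has such a structure.*

*Proof.* By (K2), a cyclic cohomology class of degree $-n$ is represented by an element $\chi\in R_l$ of degree $1-n$ such that
$$\mu:=\partial\chi\in\operatorname{im}(1-t).$$
Put $z=\chi^\dagger$. Let $z_1$ be the linear term of $z$, and let $\eta$ be the quadratic term of $\mu$. Let $U=V^{>1-n}$, the shifted dual of $A^1\oplus\dots\oplus A^{n-1}$.

The pairing on $A$ is $(a,b)\mapsto z_1(ab)$. On $A^1\oplus\dots\oplus A^{n-1}$ it is given, up to signs, by $\eta$, because the quadratic part of $\partial$ is dual to the product. In the remaining degrees, it is perfect exactly when $A^{>n}=0$ and $z_1$ freely generates $DA^n$ over $l$. Hence the class is non-degenerate if and only if
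$$V=U\oplus z_1l,\qquad z_1l\cong l,\qquad \eta\in(U\otimes_lU)_l\text{ is non-degenerate}.\tag{3}$$

If $R=\Pi$, choose $\chi$ so that $\chi^\dagger$ is the generator $z$. Then $\partial\chi=\eta=\frac12(1-t)\eta$, and (3) holds. This proves the converse.

Now suppose that $\chi$ satisfies (3). Since $z$ is $l$-central with linear term $z_1$, we may use it as a generator in place of $z_1$. Thus
$$R=\widehat T(U\oplus zl),\qquad \partial z=\mu^\dagger.$$
The subalgebra $S=\widehat TU$ agrees with $R$ in degrees $>1-n$. So it is stable under $\partial$, and $\mu\in(1-t)S_l$. In particular, $\eta$ is antisymmetric. We apply (2) twice.

*The relation.* Suppose that $\mu=\eta+\mu_r+(\text{longer terms})$, where $\mu_r$ has length $r\ge3$. Write $\mu_r=(1-t)c(\theta)$, where $\theta$ is a derivation of degree zero sending $U$ to words of length $r-1$. By (2), $\theta(\eta)=\mu_r$.

Hence the automorphism of $S$ given on $U$ by $u\mapsto u-\theta(u)$ sends $\mu$ to $\eta$ plus terms of length $>r$. The result still lies in $\operatorname{im}(1-t)$, so we can repeat. The composites converge to an automorphism $g$ with $g(\mu)=\eta$. Extend $g$ by $g(z)=z$, and replace $\partial$ by $g\partial g^{-1}$. Now $\partial z=\eta^\dagger$.

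*The potential.* The equation $\partial^2z=0$ gives $\partial\eta=0$. By (2), the element $c(\partial|_S)$ is $t$-invariant, so it equals $Nw$ for some $w$. This says that $\partial|_S=\{w,-\}$.

The element $w$ has degree $3-n$. Its terms have length at least three, because $\partial$ has no linear part. Finally, $\partial^2=0$ gives $\{w,w\}=0$. ∎

## 6. Proof of (ii)⇒(i)

Put $E=\mathcal C(T,T)$ and $\Gamma=\tau_{\le0}E$. By Lemmas 1 and 2, the dg functor $F$ identifies $\mathcal C$ with the dg quotient $\operatorname{per}\Gamma/\operatorname{pvd}\Gamma$ and sends $\Gamma$ to $T$. It suffices to show that $\Gamma$ is quasi-isomorphic to some $\Pi$.

**Step 1: $\operatorname{pvd}\Gamma$ has a right $n$-Calabi–Yau structure.** Let $\varphi$ represent the given structure on $\mathcal C$. Since $C^\lambda(\mathcal Z)$ is acyclic, we may subtract a coboundary and assume $\varphi|_{\mathcal Z}=0$.

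The complex $DC^\lambda(\Gamma)$ lies in degrees $\ge0$, whereas $F^*\varphi$ has degree $-d<0$. By Morita invariance, $F^*\varphi=\partial\alpha$ for some $\alpha$. By Lemma 3(a) and then 3(b), the cocycle $\alpha|_{\operatorname{pvd}\Gamma}$ is non-degenerate.

**Step 2: a positive algebra.** Let $l=H^0\Gamma/\operatorname{rad}H^0\Gamma$, a thick generator of $\operatorname{pvd}\Gamma$. Let $P\to l$ be a cofibrant resolution as an $l$–$\Gamma$-bimodule.

The dg algebra $B'=\operatorname{End}_\Gamma(P)$ contains $l$ and satisfies $H^{<0}B'=0$ and $H^0B'=l$. Its total cohomology is finite-dimensional because $l$ is perfect. Choose an $l$-bimodule complement $L$ to the coboundaries in $B'^1$. Then
$$B=l\oplus L\oplus B'^{\ge2}$$
is a quasi-isomorphic positive subalgebra. By Step 1, it has a right $n$-Calabi–Yau structure. By Lemma 4, its Koszul dual is isomorphic to some $\Pi$.

**Step 3: $\Gamma\simeq\Pi$.** This is the usual double centraliser argument (cf. [F]). By (K3), $P\simeq l$ as a $B$-module, so (K1) gives $\operatorname{REnd}_B(P)^{op}\simeq\Pi$. We must therefore show that the biduality map
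$$Y\to\operatorname{RHom}_B(\operatorname{RHom}_\Gamma(Y,P),P)$$
is invertible for $Y=\Gamma$.

It is invertible for $Y=P$, and hence for all $Y\in\operatorname{pvd}\Gamma$. So for every $m$, its cone at $\Gamma$ is isomorphic to its cone at $Y=\tau_{\le-m}\Gamma$.

For this $Y$, the module $\operatorname{RHom}_\Gamma(Y,P)$ has cohomology in degrees $\ge m$. By (K3), it is quasi-isomorphic to a module $M$ concentrated in those degrees. The bidual is then computed by $\operatorname{Hom}_l(\operatorname{Bar}B\otimes_lM,l)$, which lies in degrees $\le-m$. Thus the cone has cohomology in degrees $\le-m$ for every $m$, and so it vanishes.

This proves (i) and the last assertion of the Theorem. ∎

## 7. Proof of (i)⇒(ii)

We may assume that $\mathcal C=\mathcal C_\Pi$. Let $E$ be the dg endomorphism algebra of $\Pi$ in the dg quotient. Then $\mathcal C\simeq\operatorname{per}E$, and the quotient functor is $F=-\otimes^L_\Pi E$. Each $H^iE$ is finite-dimensional by hypothesis. We apply §§3–4 with $\Gamma=\Pi$.

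**Step 1: condition (B) and duality.** Write $\Pi$ as a Koszul dual of a positive algebra $B$. By Lemma 4, $B$ has a right $n$-Calabi–Yau structure.

By (K1), $\operatorname{RHom}_B(-,l)$ is a contravariant quasi-equivalence from $\operatorname{thick}_B(l)$ to $\operatorname{per}\Pi$. By (K3), its source contains $B$, whose image is the $\Pi$-module $l$. So $l$ is perfect over $\Pi$, and $\operatorname{REnd}_\Pi(l)\simeq B$.

Let $J=\ker(H^0\Pi\to l)$. By completeness, $1+J$ consists of units, so $J$ is the Jacobson radical. Hence $\mathcal B=\operatorname{pvd}\Pi$ equals $\operatorname{thick}(l)$. This gives (B), and by Morita invariance it gives a right $n$-Calabi–Yau structure $\beta$ on $\mathcal B$.

Since $B[n]\simeq DB$, we have $\operatorname{Hom}_B(M,B[n])\cong D\operatorname{Hom}_B(B,M)$ in the derived category, naturally in $M$. Applying the contravariant equivalence, we obtain
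$$\operatorname{Hom}_\Pi(l,P[n])\cong D\operatorname{Hom}_\Pi(P,l),\quad\text{naturally in }P\in\operatorname{per}\Pi.\tag{4}$$
In particular, the left $\Pi$-module $l^\vee=\operatorname{RHom}_\Pi(l,\Pi)$ is isomorphic to $(Dl)[-n]\cong l[-n]$.

**Step 2: condition (A).** For $X\in\mathcal B$, the formula for $l^\vee$ gives $\operatorname{Hom}(\tau_{\le d}X,\Pi)=0$. So every map $X\to\Pi$ factors through $\tau_{>d}X$.

Let $i<d$. A map $\Pi[-i]\to\Pi$ that vanishes in the quotient factors through some $X\in\mathcal B$. It therefore factors through $\tau_{>d}X$, and so it is zero.

A map $\Pi[-i]\to\Pi$ in the quotient is a fraction $\Pi[-i]\to Y\leftarrow\Pi$, where $Y$ is the cone of some $X\to\Pi$ with $X\in\mathcal B$. We may replace $X$ by $\tau_{>d}X$. Then $H^i\Pi\to H^iY$ is surjective, so the fraction comes from $H^i\Pi$.

This proves (A). In particular, every $H^i\Pi$ is finite-dimensional, and $J$ is nilpotent.

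**Step 3: the Calabi–Yau structure.** Extend $\beta$ to a cochain $\alpha_0$ on $\operatorname{per}\Pi$. Then $\partial\alpha_0$ vanishes on $\mathcal B$. By localisation,
$$\partial\alpha_0=F^*\varphi+\partial\gamma,$$
where $\varphi$ is a cocycle vanishing on $\mathcal Z$ and $\gamma$ vanishes on $\mathcal B$. So $(\varphi,\alpha_0-\gamma)$ is a Stokes pair whose second member restricts to $\beta$.

Let $K=\operatorname{cone}\Theta$. By Lemma 3(b), $K(l,l)$ is acyclic. By Lemma 3(a), it suffices to show that the $\Pi$-bimodule $K_0=K(\Pi,\Pi)$ is acyclic. Since $l$ is perfect and $l^\vee\simeq l[-n]$, we have
$$K(l,l)\simeq l\otimes^L_\Pi K_0\otimes^L_\Pi l^\vee\simeq\operatorname{RHom}_\Pi\big(l,\operatorname{RHom}_{\Pi^{op}}(l,K_0)\big)[n].$$

By (A), the cohomology of $K_0$ is bounded below. Suppose that it has a lowest non-zero group $H=H^mK_0$. Then the displayed formula gives
$$H^{m-n}K(l,l)=\{h\in H: Jh=0=hJ\}.$$
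This group is non-zero because $J$ is nilpotent, a contradiction. Hence $\varphi$ is a right $d$-Calabi–Yau structure.

**Step 4: the cluster-tilting object.** By (A), the object $T=E$ satisfies $\operatorname{Hom}(T,T[i])=0$ for $0<i<d$. By Step 3, the two vanishing conditions in the definition of cluster-tilting are equivalent. So let $X\in\operatorname{per}E$ satisfy $H^iX=0$ for $0<i<d$. We must show that $X\in\operatorname{add}T$.

By Lemma 1, $GX$ is perfect and $FGX\cong X$. By adjunction, $\operatorname{RHom}_\Pi(l,X)=\operatorname{RHom}_E(Fl,X)=0$. The triangle $GX\to X\to\tau_{\ge d}X$ therefore gives $\operatorname{Hom}(l,GX[i])=0$ for $i\le d$. By (4),
$$\operatorname{Hom}(GX,l[j])=0\qquad(j\ge1).$$

Choose a map $\Pi^m\to GX$ that is surjective on $H^0$, and let $W$ be its cone. For $r\gg0$, we have $\operatorname{Hom}(GX,\tau_{\le-r}W)=0$, since $GX$ is perfect. The module $\tau_{>-r}W$ is a finite extension of summands of the $l[j]$ with $j\ge1$. Hence $\operatorname{Hom}(GX,W)=0$.

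So $GX$ is a summand of $\Pi^m$, and $X\cong FGX$ lies in $\operatorname{add}T$. ∎
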